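# Integrals of Motion and Non-Integrability of Generalized 2D Hydrodynamics with Free Surface

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider two-dimensional potential flow of a deep ideal fluid whose free surface is driven by a strong electric field. This is the generalized hydrodynamics of Dyachenko, Lushnikov and Zakharov (2019). They derived its non-canonical Poisson bracket, found infinite families of exact solutions, and conjectured complete integrability at zero gravity and surface tension. We find all integrals of motion that have a Taylor expansion at the state of rest. The conjecture fails in this class, for both signs of the field parameter.

For periodic flows, every formal integral is a power series in the mass, the two momenta, the energy and exactly one further formal integral. Hence, once mass and vertical momentum are fixed, any four analytic integrals are functionally dependent. For decaying flows, every integral with regular Fourier kernels is a linear combination of the natural ones. The proof rests on an exact linearization about travelling waves of arbitrary shape, which leads to a Toeplitz operator. Its eigenvalues give the four-wave interactions and a nonzero five-wave interaction in closed form.

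## 1. Introduction and basic equations

This paper deals with plane potential flows of an ideal incompressible fluid that is infinitely deep and is bounded above by a free surface. Near the state of rest the surface is a graph $y=\eta(x,t)$. Let $\psi(x,t)$ be the surface value of the velocity potential $\Phi$, and let $G(\eta)\psi=(\Phi_y-\eta_x\Phi_x)|_{y=\eta}$ be the Dirichlet–Neumann operator. We use either periodic or decaying boundary conditions (BCs) in $x$. The symbol $\langle\cdot\rangle$ means the average over a period in the first case and the integral over the line in the second.

The variables $\eta,\psi$ are canonical (Zakharov 1968), so that $F_t=\{F,H\}$ with

$$
\{F,H\}=\Big\langle \frac{\delta F}{\delta\eta}\frac{\delta H}{\delta\psi}-\frac{\delta F}{\delta\psi}\frac{\delta H}{\delta\eta}\Big\rangle . \tag{1.1}
$$

Dyachenko, Lushnikov & Zakharov (2019), referred to below as DLZ, extended this structure to overturning surfaces by a non-canonical bracket in conformal variables. In their §6 they applied it to a generalized hydrodynamics. Without gravity and surface tension, and for a surface that is a graph, its Hamiltonian is

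$$
H=\frac12\langle\psi\,G(\eta)\psi\rangle-\frac\beta2\langle\eta\,G(\eta)\eta\rangle,\qquad \beta\ne0 . \tag{1.2}
$$

The case $\beta<0$ describes a dielectric liquid in a strong horizontal electric field. The case $\beta>0$ describes the charged surface of liquid helium (Zubarev 2000) and the counterflow instability of superfluid helium (Lushnikov & Zubarev 2018). The natural integrals of motion are $H$, the mass and the two momenta,

$$
M=\langle\eta\rangle,\qquad P_y=\langle\psi\rangle,\qquad P_x=-\langle\psi\eta_x\rangle . \tag{1.3}
$$

Several facts point towards integrability. For $\beta<0$, waves of any shape and amplitude travel without distortion (Zubarev & Zubareva 2006). Two opposite waves keep their separate energies in a collision (Zubarev & Kochurin 2014). For $\beta>0$, the system has a reduction to the Laplace growth equation (Zubarev 2000), which is related to the dispersionless Toda hierarchy (Mineev-Weinstein, Wiegmann & Zabrodin 2000). DLZ obtained both reductions from their Hamiltonian formalism and conjectured that the full system is integrable for both signs of $\beta$. A similar expectation appears in Kochurin (2019). On the other hand, simulations show that collisions deform and steepen the waves (Zubarev & Kochurin 2014; Kochurin 2017). To our knowledge the conjecture has remained open.

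The corresponding question for gravity waves has a long history. Non-trivial four-wave resonances cancel (Dyachenko & Zakharov 1994; see Simson 2026 for a recent explanation), but five-wave resonances do not (Craig & Worfolk 1995; Dyachenko, Lvov & Zakharov 1995). Arkani-Hamed et al. (2026) have found closed formulas for a class of amplitudes of all orders. These results depend on the dispersion law of gravity waves. System (1.2) has no dispersion, so all its linear frequencies are commensurate and the resonances are of a different kind.

The idea of using resonances as obstructions to integrals is due to Poincaré (1892), and for wave systems to Zakharov & Schulman (1988). We use it here to classify the integrals of every degree.

To state the results, take the period to be $2\pi$, write $\eta=\sum\eta_ke^{\mathrm ikx}$ and $\psi=\sum\psi_ke^{\mathrm ikx}$, and put $s=\sqrt{-\beta}$. For $k\ge1$ define

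$$
a_k=\frac{\eta_k+\mathrm i\psi_k/s}{\sqrt2},\quad \bar a_k=\frac{\eta_{-k}-\mathrm i\psi_{-k}/s}{\sqrt2},\quad
b_k=\frac{\eta_{-k}+\mathrm i\psi_{-k}/s}{\sqrt2},\quad \bar b_k=\frac{\eta_k-\mathrm i\psi_k/s}{\sqrt2}. \tag{1.4}
$$

For $\beta<0$ these are the amplitudes of the right- and left-moving waves and their complex conjugates. In formal calculations they are independent variables. With the actions $I_k=a_k\bar a_k$ and $L_k=b_k\bar b_k$, set

$$
N_+=\sum_k kI_k,\qquad N_-=\sum_k kL_k,\qquad S=\sum_{k,l}kl\min(k,l)\,I_kL_l . \tag{1.5}
$$

A *formal integral* is a formal power series $F$ in all $\eta_k,\psi_k$, with complex coefficients, such that $\{F,H\}=0$. We assume neither translation invariance nor any bound on the coefficients. The Taylor series at rest of any smooth integral on a Sobolev space is a formal integral (Appendix A).

We prove the following statements for every real $\beta\neq0$.

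**(I)** *For periodic BCs there is a real formal integral $\mathcal K=S+(\text{terms of degree}\ge5)$. Every formal integral is, in a unique way, a formal power series in $M$, $P_y$, $H$, $P_x$ and $\mathcal K$.*

**(II)** *Consider a ball centred at rest in a Sobolev space of periodic pairs $(\eta,\psi)$ with $M=P_y=0$. The differentials of any four analytic integrals on this ball are linearly dependent at every point.*

**(III)** *For decaying BCs, every integral with regular kernels (defined in Section 6) is a linear combination of $1$, $M$, $P_y$, $H$ and $P_x$.*

Integrable wave equations such as the Korteweg–de Vries, nonlinear Schrödinger and Benjamin–Ono equations have infinitely many independent integrals in these classes. In this sense the conjecture of DLZ is false.

The paper is organized as follows. Section 2 writes the periodic problem in conformal variables. Section 3 linearizes it about an arbitrary travelling wave and expands the eigenvalues. Section 4 converts these eigenvalues into the normal form of $H$. Section 5 proves (I) and (II), and Section 6 proves (III). Section 7 discusses the scope of the results. The appendices justify the operations on formal series and prove an algebraic lemma.

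## 2. Conformal mapping and Hamiltonian equations

We begin with two simplifications. The substitution $\psi=s\psi'$ multiplies the bracket by a constant and turns $H$ into $s^2$ times the Hamiltonian with $\beta=-1$. Formal series may have complex coefficients, so this is also allowed for imaginary $s$. It therefore suffices to treat $\beta=-1$, $s=1$.

Next, $G(\eta)$ is symmetric, annihilates constants, and does not change when a constant is added to $\eta$. Thus $H$ does not contain $\eta_0=M$ or $\psi_0=P_y$. If a formal integral is expanded in powers of $M$ and $P_y$, each coefficient is again a formal integral. We may therefore set $M=P_y=0$.

Let $z(w)=x+\mathrm iy$, $w=u+\mathrm iv$, map the half-plane $v<0$ conformally onto the fluid. We require $z-w$ to be bounded and periodic, and $x-u$ to have zero mean. In this section and the next, functions and averages are taken on the line $w=u$.

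Let $\hat{\mathcal H}$ be the Hilbert transform, $\hat{\mathcal H}e^{\mathrm iku}=\mathrm i\,\mathrm{sign}(k)e^{\mathrm iku}$, with $\hat{\mathcal H}1=0$. Put $|\partial|=-\hat{\mathcal H}\partial_u$ and $J=|z_u|^2$. In terms of the Fourier coefficients $y_k$ of $y(u)$,

$$
x=u-\hat{\mathcal H}y,\qquad z_u=1+\sum_{k\ge1}c_ke^{-\mathrm iku},\qquad c_k=2k\,y_{-k}. \tag{2.1}
$$

The Dirichlet integral is conformally invariant, so both $H$ and $P_x$ become exactly quadratic:

$$
H=\tfrac12\langle\psi|\partial|\psi\rangle+\tfrac12\langle y|\partial|y\rangle,\qquad P_x=-\langle\psi y_u\rangle . \tag{2.2}
$$

The second term of $H$ is the extra term $\frac\beta2\langle y\hat{\mathcal H}y_u\rangle$ of DLZ at $\beta=-1$.

All the nonlinearity now sits in the bracket. For any Hamiltonian $E$, the canonical action becomes $\int[\langle\psi(x_uy_t-y_ux_t)\rangle-E]\,dt$ (Dyachenko et al. 1996; DLZ). Thus the bracket of DLZ is Eq. (1.1) in other coordinates. Write $E_y,E_\psi$ for the variational derivatives. The action is stationary when

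$$
x_uy_t-y_ux_t=E_\psi,\qquad \hat{\mathcal H}(\psi_ty_u-\psi_uy_t)-(\psi_tx_u-\psi_ux_t)=E_y . \tag{2.3}
$$

DLZ solved Eqs. (2.3) for the time derivatives on the line. We repeat the calculation in the periodic case, where mean values need attention.

Let $\mathcal O$ be the set of series $\sum_{k\ge0}f_ke^{-\mathrm iku}$ with $\operatorname{Re}f_0=0$. Equivalently,

$$
f\in\mathcal O\iff \operatorname{Re}f=-\hat{\mathcal H}\operatorname{Im}f . \tag{2.4}
$$

This set contains $z_t$ and is preserved by multiplication by $z_u^{\pm1}$. The first of Eqs. (2.3) reads $\operatorname{Im}(z_t/z_u)=E_\psi/J$, and so

$$
z_t=z_u(\mathrm i-\hat{\mathcal H})(E_\psi/J). \tag{2.5}
$$

The second gives

$$
E_y+\psi_t\bar z_u-\psi_u\bar z_t=(\hat{\mathcal H}-\mathrm i)(\psi_ty_u-\psi_uy_t)\in\mathcal O .
$$

We multiply this by $z_u$ and use Eq. (2.5). The result has real part $x_uE_y+J\psi_t+J\psi_u\hat{\mathcal H}(E_\psi/J)$ and imaginary part $y_uE_y+\psi_uE_\psi$. Eq. (2.4) then yields

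$$
\psi_t=-\psi_u\hat{\mathcal H}\Big(\frac{E_\psi}{J}\Big)-\frac{x_uE_y+\hat{\mathcal H}(y_uE_y+\psi_uE_\psi)}{J}. \tag{2.6}
$$

Eqs. (2.5) and (2.6) have the same form as on the line.

## 3. Dynamic equations near travelling waves

The motion in the frame moving to the right with unit speed is generated by $E=H-P_x$. By Eqs. (2.2),

$$
E=\tfrac12\langle\varphi|\partial|\varphi\rangle,\qquad \varphi=\psi+\hat{\mathcal H}y=\psi-(x-u). \tag{3.1}
$$

Hence $E$ and all its first derivatives vanish on the manifold $\mathcal M=\{\varphi_u=0\}$. The points of $\mathcal M$ are the right-moving waves of Zubarev & Zubareva (2006), with arbitrary profile $y(u)$.

From Eq. (3.1) we have $E_\psi=\nu\equiv|\partial|\varphi$ and $E_y=-\varphi_u$. Eq. (2.5) gives $x_t=-x_u\hat{\mathcal H}(\nu/J)-y_u\nu/J$. Subtracting this from Eq. (2.6) and using $\psi_u=x_u-1+\varphi_u$, we obtain

$$
\varphi_t=(1-\varphi_u)\hat{\mathcal H}\Big(\frac\nu J\Big)+\frac{\big[x_u\varphi_u+y_u\nu+\hat{\mathcal H}(y_u\varphi_u-x_u\nu)\big]+\hat{\mathcal H}\nu-\hat{\mathcal H}(\varphi_u\nu)}{J}. \tag{3.2}
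$$

Let $\hat P^-$ be the projector onto the span of $e_l=e^{-\mathrm ilu}$, $l\ge1$, and put $W=2\hat P^-\varphi=\sum_lW_le_l$. Then $W_u=\varphi_u-\mathrm i\nu$. Since $z_uW_u\in\mathcal O$, the square bracket in Eq. (3.2) vanishes by Eq. (2.4). Also $\hat{\mathcal H}\nu=\varphi_u$. The linear part of Eq. (3.2) is therefore $\hat{\mathcal H}(\nu/J)+\varphi_u/J$. Applying $2\hat P^-$, we find

$$
W_t=2\hat P^-\Big(\frac{W_u}{J}\Big)+O(W^2)=-2\mathrm i\,\hat T\hat DW+O(W^2),\qquad y_t=O(W). \tag{3.3}
$$

Here $\hat De_l=le_l$, and $\hat Tf=\hat P^-(f/J)$ is the Toeplitz operator with symbol $1/J$. The notation $O(W^n)$ means terms of degree at least $n$ in $W$ and $\bar W$ together.

No smallness of the travelling wave is assumed in Eq. (3.3). Short-wave perturbations of these waves were studied by Zubarev & Zubareva (2008). We need the spectrum at all wavelengths.

### 3.1. Expansion of the eigenvalues

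Let $\hat C$ be multiplication by $z_u-1$, so that $\hat Ce_l=\sum_kc_ke_{l+k}$ and $\hat C^\dagger e_l=\sum_{k<l}\bar c_ke_{l-k}$. Multiplication by $1/z_u$ preserves the span of the $e_l$, which gives the factorization

$$
\hat T^{-1}=(1+\hat C)(1+\hat C^\dagger)=1+\hat V,\qquad \hat V=\hat C+\hat C^\dagger+\hat C\hat C^\dagger . \tag{3.4}
$$

The eigenvalue problem $\hat T\hat D\chi=\lambda\chi$ becomes $(\hat D-\lambda)\chi=\lambda\hat V\chi$. We seek the formal solution with $\chi_l=1$ and $\lambda=\lambda_l=l+\dots$. Its other components satisfy $\chi_n=\gamma_n(\hat V\chi)_n$, where $\gamma_n=\lambda/(n-\lambda)$. The $l$-th component then gives

$$
\frac l{\lambda}-1=V_{ll}+\sum_{n\ne l}V_{ln}\gamma_nV_{nl}+\sum_{n,n'\ne l}V_{ln}\gamma_nV_{nn'}\gamma_{n'}V_{n'l}+O(c^4). \tag{3.5}
$$

These equations determine $\chi$ and $\lambda$ degree by degree. Since $\lambda=l+O(c^2)$, we may use $\gamma_n=l/(n-l)$ in Eq. (3.5).

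The quadratic terms of Eq. (3.5) are

$$
\sum_{k<l}|c_k|^2+\sum_k\frac lk|c_k|^2-\sum_{k<l}\frac lk|c_k|^2=\sum_k\frac{\min(k,l)}{k}|c_k|^2 . \tag{3.6}
$$

The cubic terms are multiples of $c_jc_k\bar c_m$ with $m=j+k$, and their conjugates. Each comes from a closed path of indices that starts at $l$, stays positive, and has the steps $+j$, $+k$ and $-m$. Label the upward steps so that $+j$ comes first. The term $\hat C\hat C^\dagger$ adds $1$ to the factor $\gamma$ that follows the downward step. The three possible orders contribute as follows:

| Steps | Condition | Weight |
|---|---|---|
| $+j,+k,-m$ | none | $\gamma_{l+j}\gamma_{l+m}=\dfrac{l^2}{jm}$ |
| $+j,-m,+k$ | $l>k$ | $\gamma_{l+j}(\gamma_{l-k}+1)=-\dfrac{l(l-k)}{jk}$ |
| $-m,+j,+k$ | $l>m$ | $(\gamma_{l-m}+1)\gamma_{l-k}=\dfrac{l(l-m)}{km}$ |

Adding these weights and those with $j$ and $k$ interchanged gives $l\,\tau_{jk}(l)/(jk)$, where

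$$
\tau_{jk}(l)=\min(j,l)+\min(k,l)-\min(j+k,l).
$$

We introduce $A_k=\sqrt2\,y_k$ for $k\geq1$, so that $c_k=\sqrt2\,k\bar A_k$. The result is

$$
\lambda_l=l-2l\sum_kk\min(k,l)|A_k|^2-\sqrt2\,l^2\sum_{j,k}(j+k)\tau_{jk}(l)\big(\bar A_j\bar A_kA_{j+k}+\text{c.c.}\big)+O(A^4). \tag{3.7}
$$

On $\mathcal M$ we have exactly $P_x=\langle y|\partial|y\rangle=\sum_kk|A_k|^2$. Since $\tau_{jk}(1)=1$, the lowest eigenvalue satisfies

$$
\lambda_1-1+2P_x=-\sqrt2\sum_{j,k}(j+k)\big(\bar A_j\bar A_kA_{j+k}+\text{c.c.}\big)+O(A^4). \tag{3.8}
$$

The left-hand side has no quadratic part. Its cubic part is therefore unchanged by any change of variables tangent to the identity. This term is the obstruction to integrability.

## 4. Normal form of the Hamiltonian

In the variables (1.4) the quadratic part of $H$ is $H_2=N_++N_-$, the momentum is $P_x=N_+-N_-$, and $\{a_k,\bar a_k\}=\{b_k,\bar b_k\}=-\mathrm i$.

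To a monomial $\mu$ we assign its *charge* $(\kappa,\kappa')$. Here $\kappa_k$ is the power of $a_k$ minus the power of $\bar a_k$, and $\kappa'_k$ is the same for $b_k$. For any series $f$ in the actions,

$$
\{\mu,f\}=-\mathrm i\mu\sum_k\Big(\kappa_k\frac{\partial f}{\partial I_k}+\kappa'_k\frac{\partial f}{\partial L_k}\Big). \tag{4.1}
$$

We call $\sum k(\kappa_k+\kappa'_k)$ the *frequency* of $\mu$ and $\sum k(\kappa_k-\kappa_k')$ its *wavenumber*.

There is a formal canonical transformation, tangent to the identity and preserving $P_x$, that brings $H$ to the Birkhoff normal form (Appendix A)

$$
H=N_++N_-+Z,\qquad Z=Z_3+Z_4+\dots . \tag{4.2}
$$

Here $Z_n$ has degree $n$, and all monomials of $Z$ have zero frequency and zero wavenumber. We keep the letters $a,b$ for the new variables.

Each monomial of $Z$ satisfies $\sum k\kappa_k=\sum k\kappa'_k=0$. It follows that no monomial is linear in $(b,\bar b)$, and that a monomial quadratic in $(b,\bar b)$ contains them as a factor $L_l$. The same holds for $(a,\bar a)$.

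We first locate $\mathcal M$ in the new variables. In the coordinates $(A,\bar A,W,\bar W)$ it is given by $W=\bar W=0$. To first order,

$$
a_k=A_k+\frac{\mathrm i\bar W_k}{2\sqrt2},\qquad b_l=\frac{\mathrm iW_l}{2\sqrt2}. \tag{4.3}
$$

The derivatives of $E=2N_-+Z$ vanish on $\mathcal M$, so there $2lb_l=-\partial Z/\partial\bar b_l$ and $2l\bar b_l=-\partial Z/\partial b_l$. Every monomial on the right has degree at least two and contains a factor $b$ or $\bar b$. Suppose the restrictions of the $b_l,\bar b_l$ to $\mathcal M$ were not all zero. Comparing the terms of lowest degree in $A,\bar A$ would then give a contradiction. Hence

$$
b=\bar b=0,\qquad a=A+O(A^2)\qquad\text{on }\mathcal M. \tag{4.4}
$$

Since $E=0$ on $\mathcal M$, the series $Z$ vanishes at $b=\bar b=0$. The same argument applies to $H+P_x$, with $\psi-\hat{\mathcal H}y$ in place of $\varphi$, and shows that $Z$ vanishes at $a=\bar a=0$. Thus every monomial of $Z$ has degree at least two in each family of waves. In particular $Z_3=0$, and

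$$
Z=\sum_lh_l(a,\bar a)L_l+O(b^3),\qquad h_l=O(a^2). \tag{4.5}
$$

We now identify $h_l$. Under the flow of $E$,

$$
\dot b_l=-\mathrm i(2l+h_l)b_l+O(b^2). \tag{4.6}
$$

By Eq. (4.4) we can write $b_l=\sum_n(B_{ln}W_n+B'_{ln}\bar W_n)+O(W^2)$, where $B$ and $B'$ are series in $A,\bar A$. Insert this into Eq. (4.6), use Eq. (3.3), and compare the coefficients of $W_n$. This gives

$$
\sum_{n'}B_{ln'}(\hat T\hat D)_{n'n}=\big(l+\tfrac12h_l\big)B_{ln}.
$$

Multiply by the component $\chi_n$ of the eigenvector of Section 3.1 and sum over $n$. The series $\sum_nB_{ln}\chi_n$ has a nonzero constant term by Eq. (4.3), so it can be cancelled. We obtain

$$
h_l=2(\lambda_l-l)\qquad\text{on }\mathcal M . \tag{4.7}
$$

Eqs. (3.7), (4.4), (4.5) and (4.7) determine the whole quartic term:

$$
Z_4=-4\sum_{k,l}kl\min(k,l)I_kL_l=-4S . \tag{4.8}
$$

The two families of waves entered the calculation in different ways, so the symmetry of Eq. (4.8) in $k$ and $l$ is a check on it.

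On $\mathcal M$ we also have $P_x=N_+$. Eqs. (3.8), (4.4) and (4.7) then give

$$
h_1=-4N_+-2\sqrt2\sum_{j,k}(j+k)\big(\bar a_j\bar a_ka_{j+k}+\text{c.c.}\big)+O(a^4). \tag{4.9}
$$

Put $\mu_{jk}=\bar a_j\bar a_ka_{j+k}$. By Eqs. (4.5) and (4.9), the part of $Z_5$ with the charge of $\mu_{jk}$ has the form

$$
\mu_{jk}\,\Gamma_{jk}(L),\qquad \Gamma_{jk}\ \text{linear in }L,\qquad \frac{\partial\Gamma_{jk}}{\partial L_1}=-2\sqrt2\,(2-\delta_{jk})(j+k)\ne0 . \tag{4.10}
$$

This term describes the decay of a right-moving wave $j+k$ into waves $j$ and $k$ in the presence of a left-moving wave. The process is absent for purely right-moving waves, but a collision switches it on for every pair $j,k$.

## 5. Integrals of motion for periodic boundary conditions

Since $\{Z,H_2\}=0$, the series $\mathcal K=-Z/4=S+\dots$ commutes with $H$. Written in the original variables, it is the additional integral in (I). The three integrals

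$$
\tfrac12(H+P_x),\qquad \tfrac12(H-P_x),\qquad \mathcal K \tag{5.1}
$$

have the leading terms $N_+$, $N_-$ and $S$. We now show that the leading term of any formal integral is a polynomial in these three.

Let $F=F_d+F_{d+1}+\dots$, with $d\ge1$, be a formal integral written in the normal form variables. Split $F$ according to frequency. All monomials of $H$ have zero frequency, so each part is separately an integral. For the part with frequency $\omega$, the lowest term of its bracket with $H$ is $-\mathrm i\omega$ times its own lowest term. Only $\omega=0$ can therefore occur. Hence $\{F,H_2\}=0$ and $\{F,Z\}=0$. In degrees $d+2$ and $d+3$ the last equation reads

$$
\{F_d,Z_4\}=0,\qquad \{F_{d+1},Z_4\}+\{F_d,Z_5\}=0 . \tag{5.2}
$$

By Eqs. (4.1) and (4.8), the bracket with $Z_4$ multiplies the part of $F_d$ with charge $(\kappa,\kappa')$ by a linear form in the actions. The coefficient of $L_l$ in this form is $4\mathrm il\sum_kk\kappa_k\min(k,l)$. The second difference of this sum with respect to $l$ equals $-l\kappa_l$. The same calculation applies to $\kappa'$, so the form vanishes only when $\kappa=\kappa'=0$. The ring of formal series has no zero divisors. The first of Eqs. (5.2) thus shows that $F_d=f(I,L)$ depends on the actions only.

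For the second of Eqs. (5.2) we introduce

$$
D_{jk}=\frac{\partial}{\partial I_{j+k}}-\frac{\partial}{\partial I_j}-\frac{\partial}{\partial I_k},
$$

$$
\Delta_{jk}(L)=D_{jk}S=\sum_l l\big[(j+k)\min(j+k,l)-j\min(j,l)-k\min(k,l)\big]L_l . \tag{5.3}
$$

The part of $F_{d+1}$ with the charge of $\mu_{jk}$ equals $\mu_{jk}\,g(I,L)$ for some $g$. Taking this charge in Eq. (5.2) and using Eqs. (4.1), (4.8) and (4.10), we get

$$
\Gamma_{jk}\,D_{jk}f+4\Delta_{jk}\,g=0 . \tag{5.4}
$$

All the series in Eq. (5.4) have bounded degree. They can therefore be evaluated at complex sequences $I,L$ with finitely many nonzero entries.

The term $l=1$ in Eq. (5.3) is zero, so $\Delta_{jk}$ does not contain $L_1$. By Eq. (4.10), $\Gamma_{jk}$ does contain it. Take a point where $\Delta_{jk}=0$ and vary $L_1$. Then $\Gamma_{jk}\neq0$ for all values of $L_1$ but one. Eq. (5.4) and continuity give

$$
D_{jk}f=0\quad\text{wherever}\quad\Delta_{jk}(L)=0,\qquad j,k\ge1 . \tag{5.5}
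$$

The reflection $x\to-x$ maps integrals to integrals and interchanges the original variables $a_k$ and $b_k$. The leading term of an integral is the same in the original and the normal form variables. Hence Eq. (5.5) also holds with $I$ and $L$ interchanged. Appendix B shows that these two properties force $f$ to be a polynomial in $N_+$, $N_-$ and $S$.

We subtract from $F$ the same polynomial in the integrals (5.1). The difference is an integral whose leading term has higher degree. Repeating this step expresses $F$ as a formal power series in $H$, $P_x$ and $\mathcal K$. The series is unique because $N_+$, $N_-$ and $S$ are algebraically independent (Appendix B).

It remains to restore general $\beta$ and to check that $\mathcal K$ can be taken real. The polynomial $S$ is real on real fields for either sign of $\beta$. Indeed, for real $s$ the actions are real, and for imaginary $s$ complex conjugation interchanges $I_k$ and $L_k$. Since $H$ is real, the real part of $\mathcal K$ is an integral with the same leading term. Only the leading term of $\mathcal K$ was used above, so (I) is proved.

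Now take four analytic integrals as in (II). By (I), their Taylor series are series in the same three quantities $H$, $P_x$ and $\mathcal K$. Consider the matrix of their derivatives with respect to the Fourier coefficients. By the chain rule, each $4\times4$ minor of this matrix has zero Taylor series. Its homogeneous Taylor polynomials thus vanish on trigonometric polynomials, which are dense. The minor is analytic on the ball, so it vanishes identically. The four differentials are then linearly dependent on trigonometric polynomials and, by density, on the whole space. This proves (II).

## 6. Integrals of motion for decaying boundary conditions

On the line we write $U^1=\eta$, $U^2=\psi$ and $U^\sigma=\int\hat U^\sigma(k)e^{\mathrm ikx}dk$. In the spirit of Zakharov & Schulman (1988), we consider formal series $F=\sum_nF_n$ with $F_0$ constant and

$$
F_n=2\pi\sum_{\sigma_1,\dots,\sigma_n}\int f_n^{\sigma_1\dots\sigma_n}(k_1,\dots,k_n)\,\delta(k_1+\dots+k_n)\prod_{j=1}^n\hat U^{\sigma_j}(k_j)\,dk_j . \tag{6.1}
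$$

The kernels $f_n$ are symmetric in the pairs $(\sigma_j,k_j)$. We call them *regular* if they are locally bounded on the hyperplane $\sum k_j=0$ and continuous at its points where no $k_j$ vanishes. This class contains the integral of every polynomial density built from $\eta$ and $\psi$ by the operators $\partial_x$ and $|\partial_x|$. The series $F$ is an integral of motion if all kernels of $\{F,H\}$ vanish almost everywhere.

Each Taylor coefficient of $G(\eta)$ is a finite sum of compositions of $\partial_x$, $|\partial_x|$ and multiplication by $\eta$. The formula is the same on the line and for any period (Craig & Sulem 1993). The kernels $\mathsf h_q$ of $H$ are therefore continuous, and the periodic Hamiltonians are obtained by restricting them to lattices.

The periodic Hamiltonians do not contain the zero modes. Hence $\mathsf h_q$ vanishes at all rational points with a zero argument. By continuity it vanishes whenever one of its arguments is zero.

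The kernel of $\{F_p,H_q\}$ is a finite sum of constant multiples of products

$$
f_p(k_{X},\xi)\,\mathsf h_q(k_{Y},-\xi),\qquad \xi=\sum_{j\in Y}k_j, \tag{6.2}
$$

where $X,Y$ is a partition of the arguments. Each product is continuous wherever no $k_j$ vanishes. This includes the points with $\xi=0$, since there $\mathsf h_q$ tends to zero while $f_p$ stays bounded. The equations $\{F,H\}=0$ therefore hold at every point with nonzero arguments.

Restrict all wavenumbers to the nonzero points of the lattice $\mathbb Z/r$, where $r$ is a positive integer. In Eq. (6.1), replace the integrals by sums and $2\pi\delta$ by the Kronecker symbol. The kernels of the periodic bracket are given by the same products (6.2), and the terms with $\xi=0$ vanish. We thus obtain a formal integral of the problem with period $2\pi r$ and $M=P_y=0$. Rescaling $x$, $t$, $\eta$ and $\psi$ by the factor $r$ reduces this problem to that of Section 5.

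The term $F_1$ is a combination of $M$ and $P_y$, and we subtract it together with $F_0$. By Section 5, the kernel $f_2$ agrees on each lattice with the kernel of a combination $C_1H_2+C_2P_x$. The constants do not depend on $r$, because every lattice contains $\mathbb Z$. By continuity, $F_2=C_1H_2+C_2P_x$. We subtract $C_1H+C_2P_x$ as well.

Suppose the remainder has a lowest nonzero term, of degree $d\ge3$. By Section 5, its restriction to each lattice depends on the actions only. The wavenumbers of each of its monomials then form pairs $k,-k$. Hence $f_d$ vanishes at all rational points whose arguments are nonzero and contain no opposite pair. For $d\ge3$ these points are dense in the hyperplane $\sum k_j=0$. By continuity $f_d=0$, which is a contradiction. This proves (III).

The last step also shows why $\mathcal K$ is lost on the line: its leading term $S$ is supported on paired wavenumbers and has no regular kernel.

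## 7. Conclusion and Discussion

We have found all formal series that commute with the Hamiltonian of generalized hydrodynamics under the bracket of DLZ. Apart from the natural integrals, there is one formal integral for periodic BCs and no regular integral for decaying BCs. The system is therefore not completely integrable by integrals that are analytic at rest, for either sign of $\beta$.

This is consistent with the exact solutions that suggested integrability. For $\beta<0$, the travelling waves remove from the normal form all interactions within one family of waves. They do not remove the mixed five-wave term (4.10). On the right-moving waves $\mathcal K=0$ and $H=sP_x$. At fixed $M$ and $P_y$, the Taylor series of any integral thus reduces there to a function of the energy alone, and carries no further information about the shape of the wave.

Three limits of the results should be stated. First, we have not decided whether $\mathcal K$ converges, so the largest number of independent analytic integrals in (II) is either two or three. Second, we do not treat quantities that have no Taylor expansion at rest, or that have singular kernels on the line. An example of the first kind is given by the residues at complex poles found by Dyachenko, Dyachenko, Lushnikov & Zakharov (2019) for the Euler equations, which are defined for solutions that have such poles. Third, gravity and surface tension were set to zero, as in the conjecture. Either of them destroys the manifold $\mathcal M$, so their inclusion needs a different argument.

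## Appendix A. Operations on formal series

We work with power series in countably many variables, in which any set of monomials may occur. Products are well defined because a monomial has finitely many factorizations. Two nonzero series remain nonzero when all but a suitable finite set of variables are set to zero. Hence there are no zero divisors.

Each variable used above has a definite wavenumber, and each wavenumber belongs to only two variables of a given coordinate system. Suppose that all monomials of $E$ have zero wavenumber. Then $\{F,E\}$ is defined for every series $F$. Indeed, a given monomial of the bracket splits in finitely many ways into a factor from $F$ and a factor from $E$. The factor from $E$ fixes the wavenumber of the differentiated variable, so each coefficient is a finite sum.

For the same reason, one may replace each variable by a series of the same wavenumber that has no constant term. Such a substitution can be inverted degree by degree if its linear part is invertible. The passage between the Eulerian and the conformal variables is of this type, because it commutes with translations. The matrix entries and vector components in Sections 3 and 4 also have definite wavenumbers. All the identities used there are therefore identities between finite sums, coefficient by coefficient.

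The normal form (4.2) is built in the usual way. By Eq. (4.1), the bracket with $H_2$ multiplies a monomial by $-\mathrm i$ times its frequency. Suppose $H$ is normalized below degree $n\geq3$. We can then choose $\Xi_n$, of degree $n$ and zero wavenumber, such that $H_n+\{H_2,\Xi_n\}$ contains only monomials of zero frequency. The map $\exp\{\cdot,\Xi_n\}$ preserves the bracket and $P_x$, and normalizes degree $n$ without changing lower degrees. The composition of these maps converges degree by degree.

Finally, let $F$ be a $C^\infty$ functional near rest on a Sobolev space of periodic pairs $(\eta,\psi)$. We call it an integral if its derivative along the Hamiltonian vector field vanishes at all small trigonometric polynomials. This definition does not require the Cauchy problem to be well posed.

In Sobolev spaces of arbitrarily high order, $G(\eta)\psi$ depends analytically on small $(\eta,\psi)$, with the loss of one derivative (Berti, Maspero & Ventura 2022). We may therefore expand the identity $\{F,H\}=0$ at $\varepsilon(\eta,\psi)$ in powers of $\varepsilon$, for any trigonometric polynomials $\eta,\psi$. Each Taylor coefficient of the vector field is then again a trigonometric polynomial. The resulting identities say that the Taylor series of $F$ is a formal integral.

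## Appendix B. Polynomials that satisfy the resonance conditions

Let $f(I,L)$ be a formal series of degree at most $d$. We regard it as a function of finitely supported complex sequences. Assume Eq. (5.5) and its counterpart with $I$ and $L$ interchanged. We prove that $f$ is a polynomial in $N_+$, $N_-$ and $S$.

### B.1. The gradient with respect to $I$

Fix $I$ and $L_1$, and put

$$
m_k=k\sum_{l>k}l(l-k)L_l,\qquad\text{so that}\qquad \frac{\partial S}{\partial I_k}=k\sum_ll^2L_l-m_k . \tag{B.1}
$$

The map $(L_2,L_3,\dots)\mapsto(m_1,m_2,\dots)$ is linear and triangular with nonzero diagonal. It is therefore a bijection of finitely supported sequences. We use $m$ as the variable and write $f_k=\partial f/\partial I_k$. Since $\Delta_{jk}=m_j+m_k-m_{j+k}$, Eq. (5.5) says that $f_{j+k}=f_j+f_k$ wherever $m_{j+k}=m_j+m_k$.

Suppose $m_k=0$ for $k\ge n$. Then $f_{j+k}=f_j+f_k$ for all $j,k\ge n$. In particular $f_{j+1}+f_k=f_j+f_{k+1}$, so $f_k$ is affine in $k$ for $k\ge n$. Additivity then gives $f_k=k\rho(m)$ for $k\geq n$, where $\rho=f_n/n$.

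Put $\theta_k=f_k-k\rho$. On each finite-dimensional space of sequences $m$, this is a polynomial of degree at most $d$. It satisfies

$$
m_{j+k}=m_j+m_k\ \Rightarrow\ \theta_{j+k}=\theta_j+\theta_k,\qquad\qquad m_j=0\ \Rightarrow\ \theta_j=0 . \tag{B.2}
$$

The second implication follows from the first by taking $k$ large.

We claim that $\Omega_{jk}=\theta_jm_k-\theta_km_j$ vanishes identically. Fix $n\ge j,k$. Let $m^0$ be a sequence whose first $n$ entries belong to $\{1,\dots,h\}$ and whose other entries are zero.

For $r=1,\dots,d+2$ put $n_r=(2n+1)(h+1)^r$. Let $\zeta^r$ be the sequence equal to $p$ at the index $pn_r$, for $p=1,\dots,h$, and zero elsewhere. The supports of $m^0,\zeta^1,\dots,\zeta^{d+2}$ are disjoint. Consider the point

$$
m^B=m^0+\sum_{r\in B}\zeta^r
$$

for a nonempty set $B\subset\{1,\dots,d+2\}$, and choose $r\in B$. At this point Eq. (B.2) gives $\theta_{pn_r}=p\,\theta_{n_r}$ for $p=1,\dots,h$, by induction on $p$.

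Now take any index $i\le n$, and put $p=m^0_i$ and $i'=pn_r-i$. The index $i'$ exceeds $n$ and is not a multiple of $2n+1$. Hence $m^B_{i'}=0$ and $\theta_{i'}=0$. Since $m^B_{i+i'}=p=m^B_i+m^B_{i'}$, Eq. (B.2) gives

$$
\theta_i=\theta_{pn_r}=m^B_i\,\theta_{n_r},\qquad i\le n .
$$

Thus $\Omega_{jk}(m^B)=0$ for every nonempty $B$.

The polynomial $\Omega_{jk}$ has degree at most $d+1$, so its mixed difference of order $d+2$ vanishes:

$$
\sum_{B\subset\{1,\dots,d+2\}}(-1)^{|B|}\,\Omega_{jk}(m^B)=0 .
$$

Only the term with empty $B$ remains, and so $\Omega_{jk}(m^0)=0$. Since $h$ is arbitrary, $\Omega_{jk}$ vanishes at all positive integer points of $\mathbb C^n$, and hence on all of $\mathbb C^n$. Since $n$ is arbitrary, the claim follows.

Therefore $\theta$ is a multiple of $m$ at every point. For $m=0$ this follows directly from Eq. (B.2). By Eq. (B.1), the gradient of $f$ with respect to $I$ is everywhere a linear combination of the gradients of $N_+$ and $S$.

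Both $N_+$ and $S$ are linear in $I$. So, at fixed $L$, the function $f$ is unchanged by any change of $I$ that preserves $N_+$ and $S$. In the same way, at fixed $I$, it is unchanged by any change of $L$ that preserves $N_-$ and $S$.

### B.2. Reduction to three variables

Use the coordinates $X_j=\sum_{k\ge j}kI_k$ and $Y_j=\sum_{l\ge j}lL_l$. Write $X'=(X_2,X_3,\dots)$ and $Y'=(Y_2,Y_3,\dots)$. Then

$$
N_+=X_1,\qquad N_-=Y_1,\qquad S=X_1Y_1+\Sigma,\qquad \Sigma=X'\cdot Y' .
$$

In particular, $N_+$, $N_-$ and $S$ are algebraically independent.

By Section B.1, we may change either $X'$ or $Y'$ without changing $f$, provided $\Sigma$ is preserved. Let $\mathbf e_2,\mathbf e_3$ be the unit vectors with indices $2$ and $3$. If $Y_2\ne0$, we make the four successive changes

$$
X'\to(\Sigma/Y_2)\,\mathbf e_2,\qquad Y'\to Y_2\mathbf e_2+\mathbf e_3,\qquad X'\to\Sigma\,\mathbf e_3,\qquad Y'\to\mathbf e_3 .
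$$

Each of them preserves $\Sigma$. Hence

$$
f(X_1,X';Y_1,Y')=f(N_+,\Sigma\,\mathbf e_3;\,N_-,\mathbf e_3).
$$

By continuity this also holds for $Y_2=0$. The right-hand side is a polynomial in $N_+$, $N_-$ and $\Sigma=S-N_+N_-$, which completes the proof.
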